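\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{framed}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\KL}{KL}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\par\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{A note on the role of the alphabet size in subsampling of dense constraint satisfaction problems and free games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the optimum of a dense constraint satisfaction problem over an alphabet of size $k$ is approximated by the optimum of the instance induced by $q$ random variables. For fixed arity, the worst-case error is of order $\min\{1,q^{-1/2}\log k\}$ whenever $q\le k^{O(1)}$, and the same holds up to a factor $\sqrt{\log\log q}$ for all larger $q$. Thus for $\eps\ge k^{-O(1)}$ the number of variables needed for accuracy $\eps$ is $\Theta(\eps^{-2}\log^2k)$. The square is necessary already for constant $\eps$, contrary to the usually quoted form of the subsampling theorem. The upper bound rests on a contraction inequality for maxima of $k$ linear forms on the simplex.
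\end{abstract}

\section{Introduction}

The optimum of a dense constraint satisfaction problem can be read off, up to a small additive error, from a bounded number of randomly chosen variables. This fact, known as the subsampling theorem, underlies \emph{property testing} of dense graphs \cite{GGR,AFKK}. It is also a basic tool in the theory of \emph{free games}, i.e.\ two-prover games with independent questions \cite{AIM}. In the first area the alphabet is small. In the second it consists of all possible answers of a prover, and its size is the main parameter.

We work in the following setting, where $r,k\ge2$ and $[k]=\{1,\ldots,k\}$.

\begin{framed}\noindent\textbf{The subsampling problem:}

\medskip\noindent
An instance consists of a set $V$ of $N$ variables and a payoff function $W\colon (V\times[k])^r\to[-1,1]$. For nonempty $U\subseteq V$ put
\[
\opt(U)=\max_{x\colon U\to[k]}\ \frac1{|U|^r}\sum_{u_1,\ldots,u_r\in U}W\big((u_1,x(u_1)),\ldots,(u_r,x(u_r))\big).
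\]
Let $Q$ be a uniformly random $q$-element subset of $V$. How large must $q$ be, in terms of $k$ and $\eps$, to guarantee that $\E|\opt(Q)-\opt(V)|\le\eps$?
\end{framed}

Goldreich, Goldwasser and Ron \cite{GGR} showed that for Max-Cut a sample of size polynomial in $1/\eps$ is enough. Alon, Fernandez de la Vega, Kannan and Karpinski \cite{AFKK} obtained $O(\eps^{-4}\log(1/\eps))$ for Boolean problems of fixed arity, and the logarithm was removed in \cite{RV,MS}. The optimal order $\eps^{-2}$ was reached very recently: by Bender and Krauthgamer \cite{BK} for Max-Cut, by He \cite{He} for Max-Cut and Max-2CSP, and by Bei and Wu \cite{BW} for general arity.

These works settle the dependence on $\eps$. To our knowledge the dependence on $k$ has not been determined. The standard reference for large alphabets is the subsampling theorem of Barak, Hardt, Holenstein and Steurer \cite{BHHS}. In the form in which Aaronson, Impagliazzo and Moshkovitz \cite{AIM} apply it to free games, it asserts that $\eps^{-O(1)}\log k$ variables suffice. We show that the correct power of $\log k$ is two, and that it can be achieved together with the optimal power of $\eps$. Set
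\[
K(q,k)=\log\Big(e+\frac{\log q}{\log k}\Big).
\]

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that the following holds for all $r,k,q\ge2$.
\begin{itemize}
\item[(i)] Every instance with $N\ge q$ satisfies
\[
\E|\opt(Q)-\opt(V)|\le Cr^{3/2}\,\frac{\log k}{\sqrt q}\,\sqrt{K(q,k)}.
\]
\item[(ii)] If $k\ge C$, then some instance satisfies
\[
\E\opt(Q)-\opt(V)\ge c\min\Big\{1,\frac{\log k}{\sqrt q}\Big\}.
\]
\item[(iii)] If $k\ge C$ and $q\le\sqrt k$, then no estimator, even a randomized one, which sees only the restriction of $W$ to $Q$ can approximate $\opt(V)$ within $c\min\{1,q^{-1/2}\log k\}$ with probability at least $2/3$ on all instances.
\end{itemize}
\end{theorem}

Fix $r$, and let $k$ be large and $\eps$ small. By (i) and (ii), the least sample size $q_*$ solving the subsampling problem obeys
\[
c\,\frac{\log^2k}{\eps^2}\ \le\ q_*\ \le\ C_r\,\frac{\log^2k}{\eps^2}\,\log\Big(e+\frac{\log(1/\eps)}{\log k}\Big).
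\]
The two sides agree up to constants as soon as $\eps\ge k^{-O(1)}$. By (iii), for $\eps\ge k^{-1/5}$ no other way of processing the sample does better.

The instance in (ii) is a free game, and replacing $W$ by $(1+W)/2$ gives payoffs in $[0,1]$. Hence the statement with the first power of $\log k$ cannot hold, even for constant $\eps$. Arguments which only need a sample of size polynomial in $\log k$ and $1/\eps$ can use (i) in its place.

\paragraph{Remark} When $1/\eps$ is superpolynomial in $k$, our two bounds differ by a factor which is at most of order $\log\log(1/\eps)$. We do not know whether this factor is needed. We have not tried to optimize the dependence on $r$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first state the estimate on Rademacher averages on which part (i) depends, and explain where it comes from. Then we deduce (i) and construct the instances for (ii) and (iii). The estimate itself is established in Section \ref{sec:prop}.

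Logarithms are natural, $\KL$ is the relative entropy, and $\xi_1,\xi_2,\ldots$ are independent Rademacher variables. The letter $C$ stands for absolute constants which may change from line to line.

\begin{prop}\label{prop:max}
Let $\Omega$ be a finite set with a probability measure $\lambda^\circ$ of full support. Let $m\ge1$, $k\ge2$, $R\ge1$, and let $\Lambda$ be the set of probability measures $\lambda$ on $\Omega$ with $\KL(\lambda\|\lambda^\circ)\le R$. For functions $f_{ia}\colon\Omega\to[-1,1]$, $i\in[m]$, $a\in[k]$, write $z_{ia}(\lambda)=\int f_{ia}\,d\lambda$. Then
\[
\E\sup_{\lambda\in\Lambda}\sum_{i=1}^m\xi_i\max_{a\le k}z_{ia}(\lambda)\le C\sqrt{mR\,K(m,k)\log k}.
\]
\end{prop}

If $\lambda^\circ$ is uniform and $R\ge\log|\Omega|$, then $\Lambda$ is the whole simplex. The model for the proposition is Adamczak's uniform law of large numbers for $|\langle x,Z\rangle|$ over the $\ell_1$ ball \cite[Proposition 2.1]{Ad}, which concerns the maximum of two linear forms. His argument is to symmetrize, remove the nonlinearity by the contraction principle, and bound the resulting linear process at the vertices of the ball. Contraction was applied to sampling of cut norms already in \cite{RV}.

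Let us see what this scheme gives without modification. Maurer's vector contraction inequality \cite{Mau} states that $\E\sup_{z\in T}\sum_i\xi_i\psi_i(z_i)\le\sqrt2\,\E\sup_{z\in T}\sum_{i,a}\xi_{ia}z_{ia}$ for bounded $T\subseteq(\R^k)^m$ and functions $\psi_i$ which are $1$-Lipschitz in the Euclidean norm. The linear process is handled by the Gibbs variational formula
\begin{equation}\label{eq:gibbs}
\max_\rho\Big\{\int h\,d\rho-\gamma\KL(\rho\|\nu)\Big\}=\gamma\log\int e^{h/\gamma}d\nu,\qquad\gamma>0,
\end{equation}
which is a soft maximum over the vertices. The outcome is the bound $2\sqrt{mRv}$, where $v=\max_{i,\omega}\sum_af_{ia}(\omega)^2$. For unique games $v\le1$, and Steps 1--3 below then give the error $C\sqrt{(\log k)/q}$. In general, however, $v$ can be as large as $k$. To replace it by $\log k$ we will carry out the contraction scale by scale, weighting each label by the conditional probability that it attains the maximum.

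\subsection{Main steps of the proof of part (i)}

Averaging $W$ over permutations of its arguments does not change $\opt(U)$, so we take $W$ symmetric. We may also assume that $r\le q<N$, since otherwise the claim is trivial.

\step{1}{Passing to fractional assignments.}

Let $\mu_U$ be the uniform measure on $U$, and let $\Pi(U)$ be the set of probability measures on $V\times[k]$ with first marginal $\mu_U$. We extend $W$ multilinearly to signed measures by integration, and put $\opt^*(U)=\max_{\pi\in\Pi(U)}W(\pi,\ldots,\pi)$. Given $\pi$, choose the labels of the variables independently according to its conditional distributions. The fraction of $r$-tuples with a repeated variable is at most $r^2/(2|U|)$, so
\begin{equation}\label{eq:round}
\opt(U)\le\opt^*(U)\le\opt(U)+r^2/|U|.
\end{equation}

\step{2}{Reduction to an empirical process.}

Let $\mathcal H_Q$ be the convex hull of the functions $W(\,\cdot\,,\pi_2,\ldots,\pi_r)$ on $V\times[k]$, where each $\pi_j$ belongs to $\Pi(Q)\cup\Pi(V)$. This is a compact convex set. For $h\in\mathcal H_Q$ write $h^*(u)=\max_ah(u,a)$, and set
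\[
\Delta=\max_{h\in\mathcal H_Q}\Big|\int h^*\,d(\mu_Q-\mu_V)\Big|.
\]

\begin{lemma}\label{le:minimax}
We have $|\opt^*(Q)-\opt^*(V)|\le r\Delta$.
\end{lemma}

\begin{proof}
Fix $\pi\in\Pi(Q)$. By the minimax theorem,
\[
\min_{\rho\in\Pi(V)}\max_{h\in\mathcal H_Q}\int h\,d(\pi-\rho)=\max_{h\in\mathcal H_Q}\Big(\int h\,d\pi-\int h^*d\mu_V\Big)\le\Delta.
\]
Let $\rho$ attain the minimum. By symmetry, $W(\pi,\ldots,\pi)-W(\rho,\ldots,\rho)$ is a sum of $r$ terms of the form $W(\pi-\rho,\pi,\ldots,\pi,\rho,\ldots,\rho)$. Each of them equals $\int h\,d(\pi-\rho)$ for some $h\in\mathcal H_Q$. Hence $\opt^*(Q)\le\opt^*(V)+r\Delta$. Exchanging $Q$ and $V$ gives the other inequality.
\end{proof}

\step{3}{Symmetrization.}

The class $\mathcal H_Q$ depends on the sample, so we enlarge it before introducing signs. Let $X_1,\ldots,X_N$ be a uniformly random ordering of $V$. Put $Q=\{X_1,\ldots,X_q\}$, $m=\min\{q,N-q\}$ and $U=\{X_1,\ldots,X_{q+m}\}$. Let $\Omega=(V\times[k])^{r-1}$, and let $\lambda^\circ$ be the $(r-1)$-fold power of the product of $(\mu_U+\mu_V)/2$ with the uniform measure on $[k]$.

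Since $|U|\le2q$, every product $\pi_2\otimes\cdots\otimes\pi_r$ as in Step 2 is bounded by $(4k)^{r-1}\lambda^\circ$. The same is true of convex combinations of such products. Therefore, with $R=(r-1)\log(4k)$,
\[
\mathcal H_Q\subseteq\mathcal H'_U:=\Big\{\int W(\,\cdot\,,\omega)\,d\lambda(\omega)\colon\KL(\lambda\|\lambda^\circ)\le R\Big\}.
\]
The conditional mean of $\frac1m\sum_{i\le m}(\delta_{X_i}-\delta_{X_{q+i}})$ given $Q$ is $\frac N{N-q}(\mu_Q-\mu_V)$. Swapping $X_i$ with $X_{q+i}$ changes neither $U$ nor the law of the ordering. Jensen's inequality thus gives
\[
\E\Delta\le\frac{N-q}{Nm}\,\E\sup_{h\in\mathcal H'_U}\Big|\sum_{i\le m}\big(h^*(X_i)-h^*(X_{q+i})\big)\Big|
\le\frac{2(N-q)}{Nm}\,\E\sup_{h\in\mathcal H'_U}\Big|\sum_{i\le m}\xi_ih^*(X_i)\Big|.
\]
Condition on the ordering. Subtracting the value of the process at one fixed $h$ shows that the last expected supremum is at most $\sqrt m$ plus twice the expected supremum without absolute value. Apply Proposition \ref{prop:max} with $f_{ia}(\omega)=W((X_i,a),\omega)$. As $(N-q)/(N\sqrt m)\le q^{-1/2}$ and $m\le q$, we obtain
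\[
\E\Delta\le C\log k\,\sqrt{rK(q,k)/q}.
\]
Together with \eqref{eq:round}, Lemma \ref{le:minimax} and the inequality $r^2/q\le r^{3/2}/\sqrt q$, this proves (i).

\subsection{Main steps of the proof of parts (ii) and (iii)}

It is enough to treat $r=2$, since $W$ may ignore its other arguments. The construction is inspired by the Merlin--Arthur communication protocol of Aaronson and Wigderson \cite{AW}, in which two messages of length $\ell$ handle an input of length about $\ell^2$. Below, a label of a right variable stores about $\log k$ bits describing the sample in one block, and a label of a left variable checks all blocks at once. Throughout, $k$ is larger than a suitable absolute constant.

\step{1}{The instance.}

Put
\[
\theta=10^{-5},\qquad M=\Big\lceil\max\Big\{\log k,\frac{4q}{\theta\log k}\Big\}\Big\rceil.
\]
Every variable has a type, and the distribution $P$ of types is as follows.
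\begin{itemize}
\item With probability $1/2$ the type is \emph{left}. It is then a uniformly random table of signs $h(y,j,b)$, indexed by $y\in[k]$, $j\in[M]$, $b\in[k]$.
\item With probability $1/2$ the type is \emph{right}. It is then a pair $(j,T)$, where the \emph{block} $j$ is uniform in $[M]$, and $T\in\{0,1\}^k$ has independent coordinates of mean $\theta$, independent of $j$.
\end{itemize}
A left variable of type $h$ with label $y$ and a right variable of type $(j,T)$ with label $b$ have payoff $T(b)h(y,j,b)$, in either order. Two variables on the same side have payoff $0$.

Let $V$ contain the types in exactly the proportions prescribed by $P$. The number $N$ can be taken arbitrarily large, and the types in $Q$ are within $q^2/N$ of an i.i.d.\ sample in total variation. We may therefore compute with i.i.d.\ samples, up to an arbitrarily small error.

Let $M\eta$ be the expected maximum of $k$ independent sums of $M$ Rademacher variables. Then
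\begin{equation}\label{eq:eta}
\eta\ge\frac1{10}\sqrt{\frac{\log k}M}\ge c\min\Big\{1,\frac{\log k}{\sqrt q}\Big\}.
\end{equation}
To see the first inequality, split a sum into $\ell=\lfloor(\log k)/3\rfloor$ groups of size at least $M/(2\ell)$. By the Paley--Zygmund inequality, a group of size $g$ has sum at least $\sqrt g/2$ with probability at least $3/32>e^{-3}$. So each of the $k$ sums is at least $\sqrt{M\ell/8}$ with probability at least $1/k$. Hence $M\eta\ge(1-1/e)\sqrt{M\ell/8}-\sqrt M$, which suffices for large $k$.

We will use the following strategy. Given $\mathbf b=(b_1,\ldots,b_M)\in[k]^M$, the right variables in block $j$ take the label $b_j$. A left variable takes the smallest $y$ maximizing $\sum_jh(y,j,b_j)$. By symmetry between the blocks, for a uniformly random table,
\begin{equation}\label{eq:strategy}
\E\,h(y,j,b_j)=\eta\qquad\text{for every }j.
\end{equation}

\step{2}{The optimum of the whole instance is small.}

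Fix any assignment. Let $\beta(j,b)$ be the average of $h(y,j,b)$ over the left variables, each taken with its own table and label. For every unit vector $\alpha\in\R^{M\times k}$,
\[
\langle\alpha,\beta\rangle\le\E_h\max_{y\le k}\sum_{j,b}\alpha(j,b)h(y,j,b)\le\sqrt{2\log k}.
\]
Thus $\sum_{j,b}\beta(j,b)^2\le2\log k$. The average payoff of a right variable $(j,T)$ against the left side is at most $(\sum_bT(b)\beta(j,b)^2)^{1/2}$. Half of all ordered pairs join the two sides, so by Jensen's inequality
\begin{equation}\label{eq:sound}
\opt(V)\le\frac12\sqrt{\frac{2\theta\log k}M}\le\frac\eta{20}.
\end{equation}

\step{3}{The optimum of the sample is large.}

For each block $j$, let $b_j$ be a label with $T(b_j)=1$ for all sampled right variables $(j,T)$ in that block. If there is no such label, put $b_j=1$. Use the strategy associated with $\mathbf b$.

Consider two positions in the sample, and condition on one being left and the other right, of type $(j,T)$. By Markov's inequality, with probability at least $3/4$ block $j$ contains at most $1+2q/M$ sampled variables. Since $2q/M\le\theta(\log k)/2$, we have $\theta^{1+2q/M}\ge1/k$. In this case a common label exists with probability at least $1-(1-1/k)^k\ge1-1/e$. Altogether $\p(T(b_j)=1)\ge2/5$.

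The left table is independent of the right types. By \eqref{eq:strategy},
\[
\E\opt(Q)\ge\frac{q-1}q\cdot\frac12\cdot\frac25\,\eta\ge\frac\eta{10}.
\]
In view of \eqref{eq:eta} and \eqref{eq:sound}, this proves (ii).

\step{4}{Arbitrary estimators.}

For $\mathbf b\in[k]^M$, let $P_{\mathbf b}$ be obtained from $P$ by setting the coordinate $T(b_j)$ of every right type $(j,T)$ to $1$. By \eqref{eq:strategy}, an instance with type proportions $P_{\mathbf b}$ has optimum at least $\eta/2$. We take the same large $N$ for all these instances and assign the types to the variables by a random permutation. An estimator then learns no more than the sampled types.

The density of $P_{\mathbf b}$ with respect to $P$ is $1$ on left types and $T(b_j)/\theta$ on right types. Let $\mathbf b,\mathbf b'$ be independent and uniform, and let $X$ count the indices $j$ with $b_j=b'_j$. Then
\[
1+\chi^2\big(\E_{\mathbf b}P_{\mathbf b}^{\otimes q}\,\big\|\,P^{\otimes q}\big)
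=\E\Big(1+\frac{(\theta^{-1}-1)X}{2M}\Big)^q\le\E e^{qX/(\theta M)}\le\exp(Mk^{-3/4}),
\]
where we used $q/(\theta M)\le(\log k)/4$. If $q\le\sqrt k$, then $M\le\sqrt k$, and the total variation distance between the two laws is below $1/4$. An estimator with error at most $\eta/5$ and success probability $2/3$ would, by \eqref{eq:sound}, force this distance to be at least $1/3-2q^2/N$. This contradiction proves (iii).

\section{Proof of Proposition \ref{prop:max}}\label{sec:prop}

We will disclose the maximizing measure $\lambda$ gradually, through noisy observations. At each scale we compare the information disclosed with the remaining variance of the maxima. Each of the resulting quantities is summable over the scales, because it is paid for by a bounded monotone potential.

Several ingredients are borrowed. Chaining with mutual information is due to Asadi, Abbe and Verd\'u \cite{AAV}, and approximation by sampling is Maurey's method \cite{Pi}. Charging all scales to one convex potential is in the spirit of \cite{vH,BIK}. The use of the conditional law of the best label and of its entropy comes from Russo and Van Roy \cite{RVR}. Lemma \ref{le:linear} adapts to growing weights the relation between Gaussian width and least squares error, cf.\ \cite{Ch,Za}. Apart from \eqref{eq:gibbs}, we use only standard facts about entropy and martingales.

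For arrays $b\in\R^{m\times k}$ and $u\in[0,\infty)^{m\times k}$, write $|b|_u^2=\sum_{i,a}u_{ia}b_{ia}^2$ and $\|u\|_1=\sum_{i,a}u_{ia}$. Products, square roots and inequalities of arrays are entrywise. The letter $g$ denotes an array of independent standard Gaussian variables.

The first lemma deals with the linear process. Fix $\gamma>0$. Given $u$, $\tau>0$ and an array $Y$, let $\hat\rho(u,\tau,Y)$ be the probability measure on $\Omega$ maximizing the strictly concave function
\[
\rho\mapsto\langle Y,\sqrt u\,z(\rho)\rangle-\frac\tau2|z(\rho)|_u^2-\gamma\KL(\rho\|\lambda^\circ).
\]
For $\lambda\in\Lambda$ put $\err_\lambda(u,\tau)=\E|z(\hat\rho)-z(\lambda)|_u^2$, where $Y=\tau\sqrt u\,z(\lambda)+g$.

\begin{lemma}\label{le:linear}
If $0\le u^0\le u^1\le\cdots$ and $\tau_{n+1}\ge2\tau_n>0$, then for every $\lambda\in\Lambda$,
\[
\sum_{n\ge0}\tau_n\err_\lambda(u^n,\tau_n)\le4\gamma R+\frac2\gamma\sup_n\|u^n\|_1.
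\]
\end{lemma}

\begin{proof}
Define
\[
F(u,\tau)=\E\max_\rho\Big\{\big\langle g,\sqrt u\,(z(\rho)-z(\lambda))\big\rangle-\frac\tau2|z(\rho)-z(\lambda)|_u^2-\gamma\KL(\rho\|\lambda^\circ)\Big\}.
\]
Expanding the square shows that the maximum is attained at $\hat\rho$. Clearly $F(0,\tau)=0$, and the choice $\rho=\lambda$ gives $F\ge-\gamma R$. Using $\hat\rho$ as a competitor in the problem with parameter $\tau'\le\tau/2$, we get
\begin{equation}\label{eq:Ftau}
F(u,\tau')\ge F(u,\tau)+\frac\tau4\err_\lambda(u,\tau).
\end{equation}
We claim that for $u\le u'$,
\begin{equation}\label{eq:Fu}
F(u',\tau)\le F(u,\tau)+\frac{\|u'-u\|_1}{2\gamma}.
\end{equation}
In $F(u',\tau)$ replace $\sqrt{u'}g$ by $\sqrt u\,g+\sqrt{u'-u}\,g'$, where $g'$ is an independent copy of $g$, and lower the weights in the quadratic term to $u$. The objective becomes $G(\rho)+\int h\,d\rho-\int h\,d\lambda$. Here $G$ is the objective in $F(u,\tau)$, and $h=\sum_{i,a}(u'_{ia}-u_{ia})^{1/2}g'_{ia}f_{ia}$.

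The function $G$ is the sum of a smooth concave function and $-\gamma\KL(\cdot\|\lambda^\circ)$. Its maximizer $\hat\rho$ has full support, and the first order condition yields $G(\rho)\le G(\hat\rho)-\gamma\KL(\rho\|\hat\rho)$. By \eqref{eq:gibbs}, the new maximum is at most
\[
G(\hat\rho)+\gamma\log\int e^{h/\gamma}d\hat\rho-\int h\,d\lambda.
\]
Each $h(\omega)$ is a centered Gaussian variable of variance at most $\|u'-u\|_1$, independent of $\hat\rho$. Jensen's inequality now gives \eqref{eq:Fu}.

Put $u^{-1}=0$ and $\tau_{-1}=\tau_0/2$. By \eqref{eq:Ftau} and \eqref{eq:Fu},
\[
\frac{\tau_n}4\err_\lambda(u^n,\tau_n)\le F(u^{n-1},\tau_{n-1})-F(u^n,\tau_n)+\frac{\|u^n-u^{n-1}\|_1}{2\gamma},
\]
and it remains to sum over $n$.
\end{proof}

The second lemma lets us change weights at the price of relative entropy.

\begin{lemma}\label{le:weights}
Let $p,p'$ be probability vectors on $[k]$, let $x\in[0,\infty)^k$ and $K\ge1$. Then
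\[
\sum_ap'_ax_a\le2\sum_ap_ax_a+7K\KL(p'\|p)+e^{-K}\sum_ap_a(e^{x_a}-1).
\]
\end{lemma}

\begin{proof}
We may assume that $p'\ll p$. The numbers $\kappa_a=p'_a\log(p'_a/p_a)-p'_a+p_a$ are nonnegative and sum to $\KL(p'\|p)$. If $p'_a\le2p_a$, then $p'_ax_a\le2p_ax_a$. Otherwise $\kappa_a\ge(\log2-\frac12)p'_a\ge p'_a/6$. Young's inequality $p'_ay\le\kappa_a+p_a(e^y-1)$ with $y=x_a-K$ then gives
\[
p'_ax_a\le Kp'_a+\kappa_a+p_a(e^{x_a-K}-1)\le7K\kappa_a+e^{-K}p_a(e^{x_a}-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Let $\lambda=\lambda(\xi)\in\Lambda$ attain the supremum. Put $Z=z(\lambda)$ and $\varphi_i=\max_aZ_{ia}$, and let $a_i$ be the smallest label attaining this maximum. We have to bound $\E\langle\xi,\varphi\rangle$. Set $K=K(m,k)$ and
\[
B=mK\log k,\qquad\sigma_n=8^{-n},\qquad t_n=4\sigma_n^{-2},\qquad\tau_n=\sigma_n^{-2}\sqrt{R/B}.
\]
Let $L\ge0$ be the least integer with $m\sigma_L^2\le1$. The choice of $K$ ensures that
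\begin{equation}\label{eq:K}
(L+2)e^{-K}\le C\log k.
\end{equation}

\step{1}{The observations.}

We construct inductively $\sigma$-fields $\F_0\subseteq\F_1\subseteq\cdots$, with $\F_0$ trivial. Write $\E_n=\E(\cdot|\F_n)$, and let $\G_n$ be generated by $\F_n$ and $\xi$. Given $\F_n$, define
\[
\lambda_n=\E_n\lambda,\qquad Z^n=\E_nZ,\qquad p^n_{ia}=\p(a_i=a|\F_n),\qquad
\bar p^n=\max_{l\le n}p^l,\qquad w^n=\sum_{l=0}^n2^{l-n-1}p^l.
\]
Note that $\sum_aw^n_{ia}\le1$, $p^n\le2w^n$ and $w^n\le2w^{n+1}$. For a random array $b$ consider the Orlicz seminorm
\[
\|b\|_{(n)}=\inf\Big\{\sigma>0\colon\E\sum_{i,a}w^n_{ia}\big(e^{b_{ia}^2/\sigma^2}-1\big)\le m\Big\}.
\]
By convexity, $\|b\|_{(n)}\le\sqrt2\,\|b\|_{(n+1)}$. Moreover, conditional expectation with respect to any $\sigma$-field containing $\F_n$ does not increase $\|\cdot\|_{(n)}$.

Call a random probability measure $\nu$ on $\Omega$ \emph{admissible} at stage $n$ if it is $\G_n$-measurable and $\|z(\nu)-Z\|_{(n)}\le\sigma_n$. For instance, $\lambda$ is admissible. Choose an admissible $\nu_n$ which minimizes $\E\KL(\nu\|\lambda_n)$ up to an additive error $2^{-n}$. Conditionally on $\G_n$, draw independently
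\begin{itemize}
\item a sequence $S_n$ of $t_n$ independent points with law $\nu_n$,
\item the array $Y_n=\tau_n\sqrt{\bar p^n}\,Z+g^n$, where $g^n$ is a fresh copy of $g$.
\end{itemize}
Let $\F_{n+1}$ be generated by $\F_n$, $S_n$ and $Y_n$.

Let $\hat Z_{ia}$ be the average of $f_{ia}$ over $S_n$. By Hoeffding's lemma, given $\G_n$ each entry of $\hat Z-z(\nu_n)$ is subgaussian with variance parameter $1/t_n$. Hence the conditional mean of $\exp((\hat Z-z(\nu_n))_{ia}^2/\sigma_n^2)$ is at most $\sqrt2$, and so $\|\hat Z-Z\|_{(n)}\le2\sigma_n$. Since $Z-Z^{n+1}=(Z-\hat Z)-\E_{n+1}(Z-\hat Z)$, we obtain
\begin{equation}\label{eq:orlicz}
\|Z-Z^{n+1}\|_{(n)}\le4\sigma_n.
\end{equation}
As $w^n\ge2^{-n-1}p^0$, this also shows that $Z^n_{ia}\to Z_{ia}$ in $L_2$ whenever $p^0_{ia}>0$.

\step{2}{Three summable quantities.}

First, let $D_n=\E\KL(\lambda_n\|\lambda^\circ)$, which lies in $[0,R]$. By the martingale property, $\E\KL(\lambda_l\|\lambda_n)=D_l-D_n$ for $l\ge n$. By \eqref{eq:orlicz},
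\[
\|Z-Z^{n+2}\|_{(n)}\le4\sqrt2\,\sigma_{n+1}\le\sigma_n.
\]
Therefore $\E(\lambda_{n+2}|\G_n)$ is admissible at stage $n$. Convexity of the relative entropy and the choice of $\nu_n$ give $\E\KL(\nu_n\|\lambda_n)\le D_{n+2}-D_n+2^{-n}$. Consequently
\begin{equation}\label{eq:budget1}
\sum_{n\ge0}\E\KL(\nu_n\|\lambda_n)\le2R+2.
\end{equation}

Second, let $H_n$ be the sum over $i$ of the conditional entropies of $a_i$ given $\F_n$. Then
\begin{equation}\label{eq:budget2}
0\le H_n\le m\log k,\qquad\E\sum_i\KL(p^l_i\|p^n_i)=H_n-H_l\quad(l\ge n).
\end{equation}

Third, let $e_n=\E|Z-Z^{n+1}|^2_{\bar p^n}$. The array $z(\hat\rho(\bar p^n,\tau_n,Y_n))$ is $\F_{n+1}$-measurable, and the conditional mean is the best estimator for a quadratic loss. Thus $e_n\le\E\err_\lambda(\bar p^n,\tau_n)$.

Each sequence $(p^n_{ia})_n$ is a martingale in $[0,1]$, so Doob's inequality gives $\p(\sup_np^n_{ia}\ge t)\le p^0_{ia}/t$. Integrating, we get
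\[
\E\sup_n\|\bar p^n\|_1\le\sum_{i,a}p^0_{ia}\big(1+\log(1/p^0_{ia})\big)\le m(1+\log k).
\]
Apply Lemma \ref{le:linear} to every realization of $\lambda$ and $(\bar p^n)$, with $\gamma=\sqrt{m(\log k)/R}$. This yields $\sum_n\tau_ne_n\le C\sqrt{mR\log k}$, whence
\begin{equation}\label{eq:budget3}
\sum_{n\ge0}e_n/\sigma_n^2\le C\sqrt{Bm\log k}\le CB.
\end{equation}

\step{3}{Contraction.}

Put
\[
U_n=\E\|\varphi-\E_n\varphi\|_2^2,\qquad v_n=\E|Z-Z^n|^2_{p^n},\qquad
d_n=\E\sum_i(Z^{n+1}-Z^n)^2_{i,a_i}=\E|Z^{n+1}-Z^n|^2_{p^{n+1}}.
\]
We bound $U_n$ by the other two quantities, which involve only linear forms. Let $Z'$ be a copy of $Z$ which is conditionally independent of $\xi$ given $\F_n$, and let $\varphi'_i=\max_aZ'_{ia}$. Then $\varphi_i-\varphi'_i\le Z_{i,a_i}-Z'_{i,a_i}$. By symmetry,
\[
U_n=\E\sum_i(\varphi_i-\varphi'_i)_+^2\le\E\sum_i(Z-Z')_{i,a_i}^2=\E\sum_i(Z-Z^n)^2_{i,a_i}+v_n.
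\]
Write $Z-Z^n=\sum_{l\ge n}(Z^{l+1}-Z^l)$. The Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:U}
U_n\le v_n+\Big(\sum_{l\ge n}\sqrt{d_l}\Big)^2\le v_n+2\sigma_n\sum_{l\ge n}\frac{d_l}{\sigma_l}.
\end{equation}

Suppose that a random array $b$ satisfies $\|b\|_{(n)}\le4\sigma_n$ and $\E|b|^2_{p^n}\le e_n$. Apply Lemma \ref{le:weights} for each $i$, with $x_a=b_{ia}^2/(16\sigma_n^2)$. Using \eqref{eq:budget2} and $p^n\le2w^n$, we obtain for $l>n$
\[
\E|b|^2_{p^l}\le2e_n+16\sigma_n^2\big(7K(H_n-H_l)+2me^{-K}\big).
\]
By \eqref{eq:orlicz}, both assumptions hold for $b=Z-Z^{n+1}$. They then also hold for its conditional expectation $b=Z^{n+2}-Z^{n+1}$. Taking $l=n+1$ and $l=n+2$ respectively, we get
\begin{equation}\label{eq:vd}
\frac{v_{n+1}+d_{n+1}}{\sigma_{n+1}^2}\le C\Big(\frac{e_n}{\sigma_n^2}+K(H_n-H_{n+2})+me^{-K}\Big).
\end{equation}

Let $\alpha_n=\min\{1,\sigma_n/\sigma_L\}$, so that $\sum_n\alpha_n\le L+2$. Trivially $v_0+d_0\le8m$. Combining \eqref{eq:vd} with \eqref{eq:K}, \eqref{eq:budget2} and \eqref{eq:budget3} gives
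\begin{equation}\label{eq:vsum}
\sum_{n\ge0}\alpha_n\frac{v_n+d_n}{\sigma_n^2}\le CB.
\end{equation}
Since $\sum_{n\le\min\{l,L\}}\sigma_l/\sigma_n\le2\alpha_l$, it follows from \eqref{eq:U} that
\begin{equation}\label{eq:Usum}
\sum_{n\le L}U_n/\sigma_n^2\le CB.
\end{equation}

\step{4}{The information disclosed.}

Let $J_n=I(\xi;S_n,Y_n|\F_n)$ be the conditional mutual information. It is at most the expected relative entropy of the law of $(S_n,Y_n)$ given $\G_n$ with respect to any $\F_n$-measurable reference law. As the reference take the product of $\lambda_n^{\otimes t_n}$ and the law of $\tau_n\sqrt{\bar p^n}Z^n+g$. This gives
\[
J_n\le t_n\E\KL(\nu_n\|\lambda_n)+\frac{\tau_n^2}2\,\E|Z-Z^n|^2_{\bar p^n}.
\]
Because $\bar p^n\le\bar p^{n-1}+p^n$, the last expectation is at most $e_{n-1}+v_n$, where $e_{-1}=0$. By \eqref{eq:budget1}, \eqref{eq:budget3} and \eqref{eq:vsum},
\[
\sum_{n<L}\sigma_n^2J_n\le4(2R+2)+\frac R{2B}\sum_{n<L}\frac{e_{n-1}+v_n}{\sigma_n^2}\le CR.
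\]
The signs are independent, so Pinsker's inequality and the chain rule yield
\[
\E\|\E_n\xi\|_2^2\le2\sum_iI(\xi_i;\F_n)\le2I(\xi;\F_n)=2\sum_{l<n}J_l.
\]
Therefore
\begin{equation}\label{eq:Isum}
\sum_{n<L}\sigma_n^2\,\E\|\E_{n+1}\xi\|_2^2\le CR.
\end{equation}

\step{5}{Conclusion.}

Decompose $\varphi$ into martingale increments. Since $\E\xi=0$ and $\E\|\E_{n+1}\varphi-\E_n\varphi\|_2^2\le U_n$,
\begin{align*}
\E\langle\xi,\varphi\rangle
&=\sum_{n<L}\E\langle\E_{n+1}\xi,\E_{n+1}\varphi-\E_n\varphi\rangle+\E\langle\xi,\varphi-\E_L\varphi\rangle\\
&\le\Big(\sum_{n<L}\sigma_n^2\,\E\|\E_{n+1}\xi\|_2^2\Big)^{1/2}\Big(\sum_{n<L}\frac{U_n}{\sigma_n^2}\Big)^{1/2}+\sqrt{mU_L}.
\end{align*}
Recall that $m\le\sigma_L^{-2}$ and $R\ge1$. By \eqref{eq:Usum} and \eqref{eq:Isum}, the right-hand side is at most $C\sqrt{RB}$, which is the asserted bound.
\end{proof}

\end{document}
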